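\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\Mac}{{M^c}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\varphi}
\newcommand{\J}{\mathrel{\mathscr J}}
\newcommand{\R}{\mathrel{\mathscr R}}
\newcommand{\eL}{\mathrel{\mathscr L}}
\newcommand{\HH}{\mathrel{\mathscr H}}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem{Example}[Prop]{Example}
\numberwithin{equation}{section}

\title{Cayley Graphs with Unique Simple Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCammond, Rhodes and Steinberg expand a finite semigroup until it acts
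faithfully on a graph with the unique simple path property. We make such
an expansion functorial and determine when the graph can be the Cayley
graph of the expansion itself. If the projection is to be injective on
subgroups, this is possible for all choices of generators precisely when
every subgroup has order at most two. With no condition on the
projection, the left and right Cayley graphs can both be given the
property, for all choices of generators, precisely when the semigroup is
aperiodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rooted directed graph has the \emph{unique simple path property} if
exactly one simple path leads from the root to each vertex. Guided by
McCammond's analysis of the free Burnside semigroups~\cite{Mc91},
McCammond, Rhodes and Steinberg proved that every finite $A$-semigroup
has a finite expansion acting faithfully on such a graph
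\cite[Theorem~A and \S5]{GST}. They point out two limitations. The graph
need not be the Cayley graph of the semigroup acting on it, and the last
step of the construction, the McCammond expansion, is not a functor. The
same expansion is used in later work on Markov chains~\cite{RS} and on
Krohn--Rhodes complexity~\cite{MRS}. In this article we remove the second
limitation and determine how far the first can be removed.

Alphabets are finite, and different letters may represent the same
element. A \emph{cover} of an $A$-semigroup $S$ is a finite $A$-semigroup
$T$ with an $A$-morphism $T\to S$, called the projection. A morphism is
\emph{aperiodic} if it is injective on subgroups. We call $T$ \emph{right
arboreal} if its right Cayley graph $\Cay(T,A)$ has the unique simple
path property, and \emph{arboreal} if its left Cayley graph has the
property as well. We will prove the following three theorems.

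\begin{Main}[The expansion]\label{thm:A}
There are functors assigning to each finite $A$-semigroup $S$ a cover
$S^\sharp$ and a finite rooted directed cover $\Gamma(S)$ of $\Cay(S,A)$
such that:
\begin{enumerate}
\item $\Gamma(S)$ has the unique simple path property and $S^\sharp$ is
its transition semigroup;
\item the projection $S^\sharp\to S$ is aperiodic;
\item if all subgroups of $S$ have order at most $2$, then
$\Gamma(S)=\Cay(S^\sharp,A)$;
\item if $S$ is aperiodic, then $S^\sharp$ is aperiodic and arboreal.
\end{enumerate}
\end{Main}

Under (3), the geometric theory of~\cite{GST} describes the elements of
$S^\sharp$ themselves. For instance, the set of words representing any
one element is accepted by a linear automaton and has a Kleene expression
without unions \cite[\S3.2]{GST}. The hypotheses in (3) and (4) are best
possible.

\begin{Main}[One side]\label{thm:B}
The following are equivalent for a finite semigroup $S$:
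\begin{enumerate}
\item every subgroup of $S$ has order at most $2$;
\item for every surjective morphism $A^+\to S$, there is a right arboreal
cover of $S$ with aperiodic projection;
\item there is such a cover for the generating set $A=S$.
\end{enumerate}
\end{Main}

\begin{Main}[Two sides]\label{thm:C}
The following are equivalent for a finite semigroup $S$:
\begin{enumerate}
\item $S$ is aperiodic;
\item for every surjective morphism $A^+\to S$, there is an arboreal
cover of $S$;
\item there is such a cover when $A$ has three letters for each element
of $S$.
\end{enumerate}
\end{Main}

Theorem~\ref{thm:C} places no condition on the projection. We have not
determined whether the condition on the projection can be dropped from
Theorem~\ref{thm:B}. Without it the subgroups of $S$ must still be
cyclic; see Corollary~\ref{cor:cyclic} and Example~\ref{ex:three}.

The existence proofs build on the work of Diekert, Kufleitner and
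Weil~\cite{DKW}, who used local divisors to cover every finite aperiodic
monoid by one with a confluent subword-reducing presentation. The
implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:C} comes from
observing that their rules replace a word by one of its borders. To admit
groups of order two we add a one-sided variant of their inductive step.
Confluent length-reducing presentations exist for suitable covers of all
finite monoids~\cite{DKRW} (see also~\cite{Walter}), but their rules do
not have the shape required here. Most of our work goes into the two
converses, which are proved by different methods in
Sections~\ref{sec:one} and~\ref{sec:two}.

\section{The topology of Sch\"utzenberger graphs}

In this section we fix notation and then describe the strong components
of a right arboreal Cayley graph.

\subsection{Monoids and covers}
As in~\cite{GST}, the Cayley graph of an $A$-semigroup $S$ is that of the
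monoid $S^I$ obtained by adjoining a new identity, which serves as the
root. For inductions it is better to allow all finite $A$-monoids, that
is, finite quotients of $A^*$, and we use the terminology of the
introduction for them too. In a cover of $S^I$ only the empty word
represents the identity, so such a cover is $T^I$ for a cover $T$ of $S$.

We let a word stand for the element it represents when no confusion can
arise, and write $u\equiv v$ if $u$ and $v$ represent the same element. A
word $z$ is \emph{aperiodic in $M$} if $z^k\equiv z^{k+1}$ for some $k$.
This property is invariant under cyclic conjugation of $z$. The
projection of a cover $N\to M$ is aperiodic if and only if every word
aperiodic in $M$ is aperiodic in $N$. Indeed, both conditions say that an
element of a subgroup of $N$ with idempotent image is idempotent.

We use the basic theory of Green's relations
\cite[Appendix~A]{qtheory}, including stability: in a finite monoid,
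$st\J s$ implies $st\R s$, and dually. The classes of $s$ are denoted
$R_s$, $L_s$ and $H_s$. The strong components of the right Cayley graph
are the $\R$-classes, and are called Sch\"utzenberger graphs. The left
Sch\"utzenberger group of an $\R$-class acts on this graph by
label-preserving automorphisms. The action is free on vertices and its
orbits are the $\HH$-classes.

\begin{Def}[Local divisor {\cite[\S3]{DKW}}]
For an element $c$ of a finite monoid $M$, the \emph{local divisor} $M_c$
is the set $cM\cap Mc$ with product $xc\circ cy=xcy$ and identity $c$.
\end{Def}

The monoid $M_c$ is the image of the submonoid $\{x\mid cx\in Mc\}$ under
the morphism $x\mapsto cx$, so its subgroups are quotients of subgroups
of $M$. If $c$ is not a unit, then $1\notin M_c$ and $|M_c|<|M|$.

\subsection{Normal words}
Suppose that a finite rooted graph has the unique simple path property.
We need three facts from \cite[\S2.5]{GST}.
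\begin{enumerate}
\item[(U1)] The simple paths from the root, called \emph{geodesics}, form
a spanning tree. Any other edge ends on the geodesic to its initial
vertex. In particular, every path from the root to $v$ uses all the edges
of the geodesic to $v$.
\item[(U2)] Each strong component has the unique simple path property
from one of its vertices.
\item[(U3)] If some vertex is accessible from all the others, the graph
is \emph{linear}: its strong components form a chain, one edge leads from
each component to the next, and there are no other edges between
components.
\end{enumerate}

In a right arboreal monoid, we call the labels of geodesics \emph{normal
words}. The normal word of an element is its unique shortest
representative. Hence factors of normal words are normal, and in an
arboreal monoid the left and right normal words agree. The submonoid
generated by a subalphabet inherits either property, since its Cayley
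graphs are rooted subgraphs of the original ones.

A \emph{border} of a word is a proper prefix, possibly empty, that is
also a suffix.

\begin{Lemma}[Borders]\label{lem:borders}
A finite $A$-monoid is arboreal if and only if each element has only one
representative in which no factor is equivalent to a border of itself. In
that case every word that is not normal has a factor $\ell$ with a border
$r\equiv\ell$ which is \emph{tight}: no proper prefix of $r$ is
$\R$-equivalent to $r$, and no proper suffix is $\eL$-equivalent to $r$.
\end{Lemma}

\begin{proof}
A word with a factor equivalent to a border of itself is not read along a
simple path from the root in either Cayley graph. This proves
sufficiency.

Conversely, let the monoid be arboreal and let $\ell$ be a non-normal
word whose proper factors are normal. Its path in the right Cayley graph
first repeats a vertex at the last step, so the normal word
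$r\equiv\ell$ is a proper prefix of $\ell$. Dually, $\ell=yr$ with $y$
non-empty. If $r_1$ is a proper prefix of $r$ and $rz\equiv r_1$, then
$yr_1\equiv yrz\equiv rz\equiv r_1$, although $yr_1$ is normal. Together
with its dual, this shows that $r$ is tight.
\end{proof}

\subsection{Necklaces}
A graph with unique simple paths can carry a free group action in only
one way.

\begin{Prop}[Necklaces]\label{prop:necklace}
Let $\Omega$ be a finite strongly connected graph with the unique simple
path property from a vertex $w$. Let $H$ be a group of automorphisms of
order $n\geq2$ acting freely on vertices. Then there are a generator $h$
of $H$, an integer $m\geq1$, and a partition of the vertices into
strongly connected induced subgraphs $\Omega_i$, $i\in\Z/mn\Z$, such that
$h\Omega_i=\Omega_{i+m}$, exactly one edge leads from $\Omega_i$ to
$\Omega_{i+1}$, and no other edges join different parts.
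\end{Prop}

\begin{proof}
Let $X\ni w$ be maximal among the sets of vertices that meet each orbit
at most once and are accessible from $w$ by paths within the set. Then
$X$ meets every orbit. Otherwise some edge leaves $HX$, and a translate
of that edge can be used to enlarge $X$. So the translates $gX$ partition
the vertices.

Geodesics to vertices of $X$ stay in $X$. By (U1), the edges
$e_1,\ldots,e_k$ leaving $X$ are tree edges, and the subtrees
$U_1,\ldots,U_k$ that they enter partition the complement of $X$, with no
edge between two of them. Each translate $gX\neq X$ is connected and so
lies in a single $U_j$. Contract every translate to a point and forget
directions. The result is a finite connected graph on which $H$ acts
transitively. If $k\geq2$, then $X$ is a cut vertex of this graph, and
hence so is every vertex. But a leaf of a spanning tree is not a cut
vertex. Thus $k=1$.

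Say $e_1$ ends at $w'\in hX$. The only edge leaving $gX$ is $ge_1$, and
it enters $ghX$. By strong connectivity $h$ generates $H$. Moreover,
within $hX$, every vertex is accessible from $w'$ and can reach the
initial vertex of $he_1$. A simple path from $w'$ within $hX$ remains
simple when preceded by the geodesic to $w'$. So $(hX,w')$ has the unique
simple path property and is linear by (U3). Let
$\Omega_0,\ldots,\Omega_{m-1}$ be its strong components, in order, and
translate them by the powers of $h$.
\end{proof}

We call the $\Omega_i$ \emph{beads} and the edges between them \emph{cut
edges}. The cut edges form $m$ orbits under $H$.

\begin{Cor}[Cyclic subgroups]\label{cor:cyclic}
The subgroups of a finite right arboreal monoid, and hence those of its
quotients, are cyclic. In any one of its Sch\"utzenberger graphs, all
edges joining distinct $\HH$-equivalent vertices have the same label.
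\end{Cor}

\begin{proof}
By (U2), the proposition applies to each Sch\"utzenberger graph with
non-trivial group. Distinct $\HH$-equivalent vertices lie in beads whose
indices differ by a non-zero multiple of $m$. An edge between them is
therefore a cut edge and forces $m=1$. The cut edges then form a single
orbit.
\end{proof}

\section{Covers from rewriting systems}

We now construct the covers. Rewriting rules may be applied to any factor
of a word.

\begin{Def}[Truncating systems]
A \emph{truncating system} is a finite confluent rewriting system, with
finitely many irreducible words, in which each right-hand side is a
proper prefix of the left-hand side. It is a \emph{border system} if each
right-hand side is a border of the left-hand side.
\end{Def}

The monoid presented by a truncating system is finite. It is right
arboreal because the label of a simple path from the root is irreducible.
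By symmetry, a border system presents an arboreal monoid.

For $|C|=1$ the next construction is that of \cite[\S4]{DKW}.

\begin{Lemma}[Gluing]\label{lem:glue}
Let $A$ be the disjoint union of $B$ and $C\neq\emptyset$, and let
$\mathcal P$ be a truncating system over $B$. Regard the finite prefix
code
\[K=\{uc\mid u\in B^*\text{ is $\mathcal P$-irreducible},\ c\in C\}\]
as an alphabet, and let $\mathcal Q$ be a truncating system over $K$.
Then
\[\mathcal P'=\mathcal P\cup
\{c\ell\to cr\mid c\in C,\ (\ell\to r)\in\mathcal Q\}\]
is a truncating system over $A$. It is a border system if $\mathcal P$
and $\mathcal Q$ are border systems and $|C|=1$. A word of $K^*$ that is
aperiodic modulo $\mathcal Q$ is aperiodic modulo $\mathcal P'$.
\end{Lemma}

\begin{proof}
For $u\in B^*$, let $\nu(u)$ be its $\mathcal P$-irreducible form. Any
other word is uniquely
$w=u_0c_0(u_1c_1)\cdots(u_kc_k)u_{k+1}$ with $u_i\in B^*$ and $c_i\in C$.
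Put $\nu(w)=\nu(u_0)c_0\,v\,\nu(u_{k+1})$, where $v$ is the
$\mathcal Q$-irreducible form of the $K$-word
$(\nu(u_1)c_1)\cdots(\nu(u_k)c_k)$.

Every factor of this $K$-word is preceded by a letter of $C$, so $w$
reduces to $\nu(w)$. A rule of $\mathcal P$ changes none of the
$\nu(u_i)$. An occurrence of $c\ell$ starts at some $c_i$, so applying
$c\ell\to cr$ performs a $\mathcal Q$-reduction on the $K$-word. Thus
$\nu$ is invariant under reduction, which proves confluence. It takes
finitely many values, so there are finitely many irreducible words.

If $C=\{c\}$ and $\ell=yr$ with $y\in K^+$, then $y$ ends in $c$, so $cr$
is a suffix of $c\ell$. Finally, if $z\in K^+$ and $z^k\equiv z^{k+1}$
modulo $\mathcal Q$, then $z^{k+1}\equiv z^{k+2}$ modulo $\mathcal P'$,
because $z$ ends in a letter of $C$.
\end{proof}

\begin{Prop}[Existence]\label{prop:exist}
A finite $A$-semigroup whose subgroups have order at most $2$ has a right
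arboreal cover with aperiodic projection. If the semigroup is aperiodic,
the cover can be taken to be arboreal.
\end{Prop}

\begin{proof}
Let $\p\colon A^*\to M$ be any morphism to a finite monoid whose
subgroups have order at most $2$. Say that a truncating system
\emph{fits} $\p$ if its rules hold in $M$ and every word aperiodic in $M$
is aperiodic modulo the system. It suffices to find a system that fits,
and a border system when $M$ is aperiodic.

We first describe the inductive step, in the notation of
Lemma~\ref{lem:glue}. Suppose that $\mathcal P$ fits $\p|_{B^*}$, and
that $\mathcal Q$ fits a morphism $\psi$ on $K^*$ satisfying
\begin{equation}\label{eq:fit}
\p(u)=\p(v)\ \Longrightarrow\ \psi(u)=\psi(v)\ \Longrightarrow\
\p(cu)=\p(cv)
\end{equation}
for all $u,v\in K^*$ and $c\in C$. Then $\mathcal P'$ fits $\p$. Its
rules hold in $M$ by the second implication. After cyclic conjugation and
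$\mathcal P$-reduction any word lies in $B^*\cup K^*$, so the condition
on aperiodic words follows from the first implication and the lemma.

Suppose that every letter maps to a unit, so that $\p$ takes values in a
group of order at most $2$. Call a letter odd or even according as its
image is non-trivial or trivial. We induct on the number of odd letters.
A system over the odd letters extends to $A$ by adding $a\to1$ for each
even letter $a$. If there are no odd letters, this gives a border system.
So assume all letters are odd. Choose $b\in A$ and put $B=\{b\}$ and
$\mathcal P=\{bb\to1\}$. If $A=B$ we are done. Otherwise $K=C\cup bC$,
and its odd letters are just those of $C$. Induction provides
$\mathcal Q$ fitting $\psi=\p|_{K^*}$, and $\mathcal P'$ fits $\p$.

In general we induct on $(|M|,|A|)$, ordered lexicographically. We may
assume that some letter $c$ maps to a non-unit. Take $C=\{c\}$ and obtain
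$\mathcal P$ by induction. The formula $\psi(u)=\p(cu)$ defines a
morphism from $K^*$ to the smaller monoid $M_{\p(c)}$, and it satisfies
\eqref{eq:fit}. Induction provides $\mathcal Q$, and $\mathcal P'$ fits
$\p$. If $M$ is aperiodic, then so is $M_{\p(c)}$, and all three systems
can be taken to be border systems.
\end{proof}

\section{Right arboreal covers of groups}\label{sec:one}

The goal of this section is the following obstruction.

\begin{Prop}\label{prop:one}
Let $M$ be a finite right arboreal $\{a,b\}$-monoid and let
$\p\colon M\to G$ be an aperiodic morphism onto a group. If $\p(a)$ and
$\p(b)$ are non-trivial, then $|G|\leq2$.
\end{Prop}

We assume that $n=|G|\geq3$ and study two paths that read the same word
around a necklace. Aperiodicity will produce an acyclic relation between
their positions, while the cut edges will prevent this relation from
having a maximal element.

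Let $\Omega$ be an $\R$-class of the minimal ideal of $M$. It is a right
ideal, so $M$ acts on it. A maximal subgroup $H\subseteq\Omega$ acts
freely on the left, and $\p$ maps $H$ isomorphically onto $G$. Apply
Proposition~\ref{prop:necklace} and identify $G$ with $\Z/n\Z$ so that
$\p(h)=1$. Put $p(x)=i$ for $x\in\Omega_i$. The end $v_i$ of the cut edge
into $\Omega_i$ is called an \emph{entrance}. Let $\lambda(x,z)$ be the
number of cut edges, with multiplicity, on the path from $x$ labeled $z$.
Thus
\[p(xz)=p(x)+\lambda(x,z),\qquad \lambda(hx,z)=\lambda(x,z).\]

\subsection{Rigid pairs}
By a \emph{pair} we mean an ordered pair $(x,x')$ of vertices of $\Omega$
with $\p(x)=\p(x')$. Words act on pairs coordinatewise. A \emph{reset} is
a word representing an element of the minimal ideal. If $z$ is a reset
and $(x,x')$ is a pair, then $xz=x'z$, since both lie in the same maximal
subgroup and have the same image under $\p$.

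\begin{Def}[Rigid pairs and far pairs]
A pair $(x,x')$ is \emph{rigid} if the integer
$\lambda(x,z)-\lambda(x',z)$ is the same for all resets $z$. We then
denote this integer by $\Delta(x,x')$. A pair is \emph{far} if
$p(x')-p(x)$ is the residue of one of $m,m+1,\ldots,mn-m$.
\end{Def}

Rigidity is an equivalence relation on $\Omega$, and
$\Delta(x,x'')=\Delta(x,x')+\Delta(x',x'')$ within a class. Both rigidity
and $\Delta$ are $H$-invariant. Since $yz$ is a reset whenever $z$ is,
any word $y$ takes rigid pairs to rigid pairs, and
\begin{equation}\label{eq:delta}
\Delta(xy,x'y)=\Delta(x,x')-\lambda(x,y)+\lambda(x',y).
\end{equation}
Notice also that $\Delta(x,x')$ is congruent to $p(x')-p(x)$ modulo $mn$.

\begin{Lemma}[Rigid pairs are close]\label{lem:close}
Every rigid pair has $|\Delta(x,x')|<m$. In particular, no far pair is
rigid.
\end{Lemma}

\begin{proof}
If not, we may assume by symmetry that $\Delta(x,x')=m+k$ with $k\geq0$.
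Then $p(h^{-1}x')=p(x)+k$. As beads are strongly connected, there is a
word $y$ with $xy=h^{-1}x'$ and $\lambda(x,y)=k$. Put $x_j=h^jxy^j$, so
that $x_0=x$ and $x_1=x'$. If $(x_0,x_j)$ is rigid, then so is
$(x_1,x_{j+1})=(hx_0y,hx_jy)$, and
$\Delta(x_1,x_{j+1})\geq\Delta(x_0,x_j)-k$ by~\eqref{eq:delta}. Hence
$(x_0,x_{j+1})$ is rigid and
\[\Delta(x_0,x_{j+1})\geq\Delta(x_0,x_j)+m.\]
This cannot hold for all $j$, since $\Omega$ is finite.
\end{proof}

\subsection{Moving pairs}
In this subsection fix an entrance $w=v_i$ and let
$X=\Omega_i\cup\cdots\cup\Omega_{i+m-1}$. Every vertex of $X$ is
accessible from $w$ within $X$. Put $q(x)=j\in\Z/n\Z$ for $x\in h^jX$. A
\emph{crossing} is an edge between different translates of $X$. The
crossings form one orbit, so they share a label, and the crossing into
$h^jX$ ends at $h^jw$. Let $\kappa(x,z)$ count the crossings on the path
from $x$ labeled $z$. Observe that
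\begin{equation}\label{eq:far}
\text{a pair $(w,x')$ with $q(x')\in\{1,\ldots,n-2\}$ is far.}
\end{equation}

\begin{Lemma}[Taking turns]\label{lem:turns}
Let $(x,x')$ be a pair with $x\in Hw$ and $q(x)\neq q(x')$. Then there is
a word $z$ with $\kappa(x,z)=0$, $\kappa(x',z)=1$ and $x'z\in Hw$.
\end{Lemma}

\begin{proof}
We may take $x=w$. Write $x'=gwy$ with $1\neq g\in H$ and
$\kappa(w,y)=0$. Then $\p(y)=-\p(g)\neq0$. For a vertex $t$, let
$F(t)=\{z\mid\kappa(t,z)=0\}$, so that $F(x')=F(wy)$. If some word lies
in $F(w)\setminus F(wy)$, its shortest prefix outside $F(wy)$ is as
required.

Suppose instead that $F(w)\subseteq F(wy)$. Since $y\in F(w)$, induction
gives $y^k\in F(w)$ for all $k$. If $z\in F(wy^k)$, then
$y^kz\in F(w)\subseteq F(wy)$, and so $z\in F(wy^{k+1})$. By finiteness,
$F(wy^k)=F(wy^{k+1})$ for some $k$. Both vertices lie in $X$, so a
shortest word outside this set takes both to $hw$. Applying $\p$ gives
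$\p(y)=0$, a contradiction.
\end{proof}

\begin{Lemma}[Reaching an entrance]\label{lem:reach}
Non-rigid pairs exist. Every non-rigid pair is taken by some word to a
far pair with first coordinate $w$.
\end{Lemma}

\begin{proof}
One of the two letters, say $b$, does not label the crossings. Then
$wb^k\in X$ for all $k$, and $(w,h^{-k\p(b)}wb^k)$ is a pair whose second
coordinate has $q$-value $-k\p(b)$. As $\p(b)\neq0$ and $n\geq3$, this
value lies in $\{1,\ldots,n-2\}$ for $k=1$ or for $k=2$. That pair is far
by~\eqref{eq:far}, and hence not rigid.

Now let $(x,x')$ be non-rigid. Choose an integer $d_0$ representing
$q(x')-q(x)$ and put
\[d(z)=d_0+\kappa(x',z)-\kappa(x,z).\]
This represents $q(x'z)-q(xz)$, so it is a multiple of $n$ when $z$ is a
reset. If $\rho(t)\in\{0,\ldots,m-1\}$ is the residue of $p(t)-i$ modulo
$m$, then $\lambda(t,z)=m\kappa(t,z)+\rho(tz)-\rho(t)$. Consequently
$\lambda(x,z)-\lambda(x',z)+md(z)$ is the same for all resets $z$. So
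there are two resets on which $d$ takes different multiples of $n$ as
values.

Appending a letter changes $d$ by at most one. Following the prefixes of
these two resets from the empty word, we find a word $z$, a letter $c$
and an integer $j$ with $\{d(z),d(zc)\}=\{jn+1,jn+2\}$. The pair
$(t,t')=(xzc,x'zc)$ is then of one of two kinds:
\begin{enumerate}
\item[(I)] $t\in Hw$ and $q(t')=q(t)+1$;
\item[(II)] $t'\in Hw$ and $q(t')=q(t)+2$.
\end{enumerate}
Since $n\geq3$, Lemma~\ref{lem:turns} applies to a pair of kind (I), and
to the transpose of a pair of kind (II). It takes kind (I) to kind (II)
without changing $q(t)$, and kind (II) to kind (I) while increasing
$q(t)$ by one. Repeating this, we reach a pair of kind (I) with $q(t)=0$,
that is, with $t=w$. It is far by~\eqref{eq:far}.
\end{proof}

\subsection{The obstruction}
The use of a minimal family of pairs below is in the spirit of tame
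congruence theory~\cite{HM}, though we need no result from that theory.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Choose a non-rigid pair for which the set $\Sigma$ of non-rigid pairs
accessible from it is minimal. Any member of $\Sigma$ can be taken to any
other by a word, and every word takes a member of $\Sigma$ either into
$\Sigma$ or to a rigid pair.

The monoid $M$ acts on the rigidity classes, and $\p$ is constant on each
class. For each $(x,x')\in\Sigma$, draw an arrow from the class of $x$ to
that of $x'$. No arrow is a loop. A word either takes an arrow to an
arrow or collapses it to a single class.

We claim that the arrows form no directed circuit. Otherwise let
$t_0\to t_1\to\cdots\to t_s=t_0$ be a shortest one, so that $s\geq2$. A
word collapses all of its arrows or none, as anything else would give a
shorter circuit. Choose $z$ with $t_0z=t_1$ and $t_1z=t_2$. If $z^k$ does
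not collapse the first arrow, then it does not collapse the second, so
$z^{k+1}$ does not collapse the first. Hence $t_0z^k\neq t_0z^{k+1}$ for
all $k$. On the other hand, $\p(t_0)=\p(t_1)$ gives $\p(z)=0$, so $z$ is
aperiodic in $M$. This contradiction proves the claim.

It follows that some class $t$ has no outgoing arrow. Among all entrances
$v$ and words $y$ with $vy\in t$, choose $v$ and $y$ with $|y|$ minimal.
By Lemmas~\ref{lem:reach} and~\ref{lem:close}, $\Sigma$ contains a far
pair $(v,x')$. The pair $(vy,x'y)$ cannot be in $\Sigma$, so it is rigid
and $x'y\in t$. Neither of the paths labeled $y$ from $v$ and from $x'$
uses a cut edge, for otherwise a proper suffix of $y$ would lead from an
entrance into $t$. So $(vy,x'y)$ is still far, contrary to
Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:exist} gives (1)$\Rightarrow$(2), and
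(2)$\Rightarrow$(3) is trivial. Let $T$ be a cover as in (3). A subgroup
of $S$ of order at least $3$ has two distinct non-identity elements $a$
and $b$, which generate a group $G$ of order at least $3$. The submonoid
of $T^I$ generated by the letters $a$ and $b$ is right arboreal and has
an aperiodic morphism onto $G$. This contradicts
Proposition~\ref{prop:one}.
\end{proof}

\section{Arboreal covers of groups}\label{sec:two}

In the two-sided case we argue by descent, and no hypothesis on the
morphism is needed.

\begin{Prop}\label{prop:two}
No finite arboreal $\{a,b,c\}$-monoid has a morphism to an abelian group
that is non-zero on all three letters.
\end{Prop}

Throughout the section $M$ is a counterexample of least order and $\p$ is
its morphism, written additively. We will find a smaller counterexample
in a local divisor of $M$.

\subsection{Links and passages}
By Corollary~\ref{cor:cyclic}, applied to the group of units, at most one
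letter is a unit. It follows that \emph{every word without a repeated
letter is normal}. Indeed, by Lemma~\ref{lem:borders} such a word would
otherwise have a non-empty factor equivalent to $1$. That factor would
consist of units and so be a single letter, which $\p$ rules out.

Name the letters so that $c$ is $\J$-minimal among them. Let $J$ be its
$\J$-class and $O$ the set of letters in $J$. Then $J$ is not the group
of units, and
\begin{equation}\label{eq:minimal}
\text{\parbox{0.8\textwidth}{a word containing a letter of $O$ is
equivalent neither to the empty word nor to a letter outside $O$.}}
\end{equation}

If $u$ ends with the letter that begins $v$, we write $u*v$ for their
concatenation with that letter written only once.

\begin{Def}[Links and passages]
A \emph{link} is a word of length at least two whose first and last
letters, and no others, belong to $O$. A \emph{passage} is a normal word
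that represents an element of $J$ and begins and ends with letters of
$O$. A single letter of $O$ counts as a passage.
\end{Def}

Let $p,q\in O$. A path from the root that begins with $p$ never returns
to the root, so erasing circuits preserves its first edge. Hence the
normal word of an element of $R_p$ begins with $p$, and dually that of an
element of $L_q$ ends with $q$. By stability, the passages from $p$ to
$q$ are exactly the normal words of the non-empty $\HH$-class
$R_p\cap L_q$. Also, if $u,v\in J$ and $u*v$ is formed at a letter
$q\in O$, then $u\eL q$, so $u*v\eL v$ and $u*v\in J$.

\begin{Lemma}[Leaving $J$]\label{lem:leave}
If $b\in O$, then none of the sets $\{bb,cc\}$, $\{bc,bac\}$,
$\{cb,cab\}$ is contained in $J$.
\end{Lemma}

\begin{proof}
Suppose that $bb,cc\in J$ and take $t\in R_b\cap L_c$. Then $bb\HH b$ and
$tc\HH t$, while $\p$ shows that $bb\not\equiv b$ and $tc\neq t$. This
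contradicts Corollary~\ref{cor:cyclic} in the graph $R_b$.

By symmetry it remains to exclude $bc,bac\in J$. In that case $bc$ and
$bac$ are distinct $\HH$-equivalent elements, so $bac=g\cdot bc$ for some
$g\neq1$ in the Sch\"utzenberger group of $R_b$. Apply
Proposition~\ref{prop:necklace} to $R_b$. Let $z$ be a shortest word with
$bcz\in H_b$, say $bcz=g_1\cdot b$. The path labeled $z$ from $bc$ meets
no orbit twice, and it meets $H_b$ only at its end. The path labeled $cz$
from $b$ therefore uses at most one edge of each orbit, and so at most
$m$ cut edges. Hence $g_1=1$ or $g_1=h$.

Neither $ba$ nor $bc$ lies in $H_b$, since these are normal words not
ending in $b$. If $g_1=1$, the word $(acz)^{n-1}ac$ leads from $b$ to
$g^n\cdot bc=bc$, and it leaves vertices of $H_b$ only along edges
labeled $a$. It thus avoids the last edge of the geodesic $bc$, contrary
to (U1). If $g_1=h$, write $g=h^j$ with $j\geq0$. Then $(cz)^jc$ leads
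from $b$ to $bac$ and leaves vertices of $H_b$ only along edges labeled
$c$. It avoids the second edge of the geodesic $bac$, again contrary to
(U1).
\end{proof}

\begin{Lemma}[New generators]\label{lem:generators}
There are links $x_1,x_2,x_3$ and passages $\alpha_i,\beta_i$ such that:
\begin{enumerate}
\item $y_i=\alpha_i*x_i*\beta_i$ begins and ends with $c$, and
$\p(y_i)\neq\p(c)$;
\item no two-letter factor occurs twice in the list $x_1,x_2,x_3$;
\item the word between the end letters of each $x_i$ is normal;
\item if $|O|=1$, then $\alpha_i=\beta_i=c$, and if $|O|\geq2$, then
$x_i\notin J$ and $|x_i|\leq3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $O=\{c\}$, take $cc,cabc,cbac$ when $\p(abc)\neq0$. When $\p(abc)=0$,
take $cc,cac,cbc$; here $\p(ac)=-\p(b)$ and $\p(bc)=-\p(a)$ are non-zero.
From now on assume $b\in O$.

Suppose first that $\p$ is constant on each $\HH$-class of $J$. Take
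$x_1=bb$ and $x_2=cc$. If $a\in O$, take $x_3=aa$. Otherwise take for
$x_3$ one of $bc,bac$ whose value under $\p$ differs from the value on
$R_b\cap L_c$. Each $x_i$ then has a different value from any passage
$\pi_i$ with the same end letters, and so $x_i\notin J$. Choose
$\alpha_i$ and $\beta_i$ arbitrarily with the required end letters. Since
$\alpha_i*\pi_i*\beta_i\in H_c$, we obtain $\p(y_i)\neq\p(c)$.

In the remaining case $\p$ is non-constant on every $\HH$-class of $J$,
by Green's Lemma. So for any link, (1) can be arranged by the choice of
$\beta_i$. Choose a word outside $J$ from each of the three sets in
Lemma~\ref{lem:leave}. If $a\notin O$, these are links. If $a\in O$ and
$bac=ba*ac$ was chosen, replace it by one of $ba,ac$ that lies outside
$J$, and treat $cab$ in the same way.

In all cases (2) and (3) are visible from the lists.
\end{proof}

\subsection{The descent}
Let $N$ be the submonoid of $M_c$ generated by $y_1,y_2,y_3$, regarded as
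a monoid over a new three-letter alphabet. Let $\gamma_{ij}$ be the
passage equivalent to $\beta_i*\alpha_j$. For a non-empty word
$v=i_1\cdots i_k$ over the new alphabet, define words over $\{a,b,c\}$ by
\begin{align*}
\Psi(v)&=x_{i_1}*\gamma_{i_1i_2}*x_{i_2}*\cdots*
\gamma_{i_{k-1}i_k}*x_{i_k},\\
\Phi(v)&=\alpha_{i_1}*\Psi(v)*\beta_{i_k}.
\end{align*}
Let $\Phi$ send the empty word to $c$. Since
$\Phi(v)\equiv y_{i_1}*\cdots*y_{i_k}$, the value of $v$ in $N$ is the
value of $\Phi(v)$ in $M$.

Both $\Phi$ and $\Psi$ are injective. To see this, cut the image of $v$
into links. If $|O|=1$, the links are $x_{i_1},\ldots,x_{i_k}$. If
$|O|\geq2$, these are precisely the links outside $J$, since the links of
a passage lie in $J$.

\begin{Lemma}[Borders descend]\label{lem:descend}
If $\Phi(v)$ is not normal, then $v$ has a factor that is equivalent in
$N$ to a border of itself.
\end{Lemma}

\begin{proof}
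By Lemma~\ref{lem:borders}, $\Phi(v)$ has a factor $\ell$ with a tight
border $r\equiv\ell$. Passages and the interiors of the $x_i$ are normal,
so $\ell$ contains a letter of $O$. Thus $r\leq_{\mathscr J}c$, and
by~\eqref{eq:minimal} either $r$ is a letter of $O$ or $|r|\geq2$.

If $|O|=1$ and $r=c$, then $\ell=\Phi(v')$ for a non-empty factor $v'$ of
$v$. This factor is equivalent in $N$ to the empty word, and we are done.

Next we exclude the possibility that $|O|\geq2$ and $r\in J$. In that
case a prefix of $r$ ending in a letter of $O$ is $\R$-equivalent to $r$,
and dually for suffixes. By tightness, $r$ is a letter of $O$ or contains
no such letter. In the latter case it is too long for the interior of any
$x_i$. Either way, each occurrence of $r$ lies within one of the passages
displayed in $\Phi(v)$. Now $\ell\in J$ has no factor $x_i$, as $x_i$ is
strictly $\J$-below $J$. So both ends of $\ell$ lie in the same passage.
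This is impossible because passages are normal.

We are left with $|r|\geq2$, where moreover $r\notin J$ if $|O|\geq2$. We
claim that in every occurrence of $r$ in $\Phi(v)$, the last two letters
lie in one of the displayed $x_i$. Otherwise they lie in a displayed
passage $\pi$, and so $|O|\geq2$. Being strictly $\J$-below $J$, the word
$r$ is not a factor of $\pi$. Hence $r=r_1*\pi'$, where $\pi'$ is a
prefix of $\pi$ of length at least two. But $\pi'$ is $\R$-equivalent to
its first letter, so $r\R r_1$, contrary to tightness. This proves the
claim. The same holds for the first two letters.

By Lemma~\ref{lem:generators}(2), two consecutive letters of an $x_i$
determine both $i$ and their position in $x_i$. So there are words $s,t$,
depending only on $r$, such that each occurrence of $r$ extends to an
occurrence of $srt$ running from the beginning of a displayed $x_i$ to
the end of a displayed $x_j$. Thus $srt=\Psi(v'')$ for a non-empty factor
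$v''$ of $v$, and the word $v''$ does not depend on the occurrence, since
$\Psi$ is injective.

Apply this at both ends of $\ell$. We obtain $s\ell t=\Psi(v')$ for a
factor $v'$ of $v$ having $v''$ as a border, and
$\Psi(v')\equiv\Psi(v'')$. The words $v'$ and $v''$ have the same first
letter and the same last letter. Therefore $\Phi(v')\equiv\Phi(v'')$, as
required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Suppose that $u$ and $v$ have the same value in $N$ and that neither has
a factor equivalent to a border of itself. By Lemma~\ref{lem:descend},
$\Phi(u)$ and $\Phi(v)$ are equivalent normal words. So they are equal,
and $u=v$. By Lemma~\ref{lem:borders}, $N$ is arboreal.

The map $t\mapsto\p(t)-\p(c)$ is a morphism on $M_c$, and it is non-zero
on $y_1,y_2,y_3$. Since $c$ is not a unit, $|N|\leq|M_c|<|M|$. This
contradicts the choice of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
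Proposition~\ref{prop:exist} gives (1)$\Rightarrow$(2), and
(2)$\Rightarrow$(3) is trivial. Let $T$ be a cover as in (3), and suppose
that $g$ is a non-identity element of a subgroup of $S$. The three
letters representing $g$ generate an arboreal submonoid of $T^I$, which
maps onto the cyclic group $\langle g\rangle$. This contradicts
Proposition~\ref{prop:two}.
\end{proof}

\section{A functorial expansion}

It remains to choose the covers coherently. Recall from
\cite[\S\S2.7, 5]{GST} that the vertices of $\Cay(S,A)^\Mac$ are the
simple paths from the root of $\Cay(S,A)$. A letter acts by appending its
edge and erasing the circuit, if any, that this creates. The result is a
finite directed cover of $\Cay(S,A)$ with the unique simple path
property, and its transition semigroup is denoted $S^\Mac$. For
semigroups stable under the rectangular band expansion, the following
lemma is contained in \cite[\S5.1]{GST}.

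\begin{Lemma}[No new groups]\label{lem:mc}
For every finite $A$-semigroup $S$, the projection $S^\Mac\to S$ is
aperiodic.
\end{Lemma}

\begin{proof}
Let $z^k\equiv z^{k+1}$ in $S$, and let $\pi$ be a simple path in the
image of $z^k$. Then $z$ labels a closed path $\gamma$ at the end of
$\pi$. Let $x$ be the first vertex of $\pi$ lying on $\gamma$, and let
$\pi_0$ be the initial segment of $\pi$ ending at $x$. While $z$ acts,
$\pi_0$ is never erased, and at each visit to $x$ the current path is
$\pi_0$. So $\pi z$ depends only on $\pi_0$ and $\gamma$. The path
$\pi z$ determines the same $\gamma$ and $\pi_0$, whence $\pi z^2=\pi z$.
Thus $z^{k+1}\equiv z^{k+2}$ in $S^\Mac$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Identify $A$-semigroups with congruences on $A^+$. We define $S^\sharp$
and $\Gamma(S)$ by recursion on $|S|$. Let $P(S)$ be defined by the
intersection of the congruence of $S$ with those of the $U^\sharp$, where
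$U$ runs over the finitely many proper quotients of $S$. A word aperiodic
in $S$ is aperiodic in each $U$, hence in each $U^\sharp$, and hence in
$P(S)$. So $P(S)$ is a cover of $S$ with aperiodic projection. In
particular, its subgroups embed in $S$.

If the subgroups of $S$ have order at most $2$, let $S^\sharp$ be a cover
of $P(S)$ given by Proposition~\ref{prop:exist}, arboreal if $S$ is
aperiodic, and put $\Gamma(S)=\Cay(S^\sharp,A)$. Otherwise put
$S^\sharp=P(S)^\Mac$ and $\Gamma(S)=\Cay(P(S),A)^\Mac$. Properties
(1)--(4) follow from Proposition~\ref{prop:exist} and Lemma~\ref{lem:mc}.

For each proper quotient $U$ of $S$ there are $A$-morphisms
$S^\sharp\to P(S)\to U^\sharp$ and root-preserving directed coverings
\[\Gamma(S)\to\Cay(P(S),A)\to\Cay(U^\sharp,A)\to\Gamma(U).\]
An $A$-morphism is determined by its domain and codomain, and so is a
covering that preserves roots and labels. Hence these maps respect
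composition and commute with the projections.
\end{proof}

\begin{Rmk}[Other expansions]
The Mal'cev expansions used in \cite[\S4.6]{GST} to improve stabilizers
are functors, so they can be applied before $\sharp$ without losing
functoriality. The expansion by $\langle\Z_p\rangle$ enlarges subgroups,
however, and in general takes one outside the range of (3).
\end{Rmk}

\begin{Rmk}[Iterating the McCammond expansion]
The coverings $\Cay(T^\Mac,A)\to\Cay(T,A)^\Mac\to\Cay(T,A)$ show that $T$
is right arboreal exactly when $T^\Mac=T$. By Lemma~\ref{lem:mc} and
Proposition~\ref{prop:one}, iterating the McCammond expansion never
stabilizes for the group of order three generated by its two non-identity
elements.
\end{Rmk}

We close by showing that, for a particular alphabet, it can help to allow
a projection that is not aperiodic.

\begin{Example}[A group of order three]\label{ex:three}
Let both $a$ and $b$ represent $1\in\Z/3\Z$, and consider the rules
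\[b^4\to b,\qquad abba\to a,\qquad a(ba)^6\to a,\qquad
ra^3\to r,\qquad rbxy\to r,\]
where $r\in\{aa,abbba\}$ and $x,y\in\{a,b\}$. They preserve length modulo
$3$. The irreducible words are
\[b^i,\qquad b^ia(ba)^jb^k,\qquad b^ia(ba)^jua^ls,\]
with $0\leq i,k\leq3$, $0\leq j\leq5$, $0\leq l\leq2$, $u\in\{a,bbba\}$
and $s\in\{1,b,ba,bb\}$. Appending a letter and reducing defines an
action on these words. A finite check shows that the two sides of each
rule act alike, so the system is confluent. It presents a right arboreal
cover of $\Z/3\Z$ in which $ba$ has period $6$. By
Proposition~\ref{prop:one}, no right arboreal cover over this alphabet
has an aperiodic projection.
\end{Example}

\end{document}
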